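# Sliding-Window k-Clustering with One Logarithmic Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study k-median, k-means and their p-th power generalizations on the last $w$ points of a stream, in an arbitrary metric of aspect ratio $\Delta$. We give a constant-factor approximation that stores $O(k\log(w\Delta))$ points, and a matching lower bound for $2\le k\le w^{0.99}$. A second algorithm uses $O(k\log(w\Delta)\log(k\log(w\Delta)))$ words in total and the same amortized update time. It also yields $(1+\varepsilon)$-coresets whose dependence on $w\Delta$ is one logarithm, up to a $\log\log$ factor. The previous bounds linear in $k$ had at least four logarithmic factors or an unspecified polylogarithm.

## 1. Results

Fix $p\ge1$. Points of a metric space $(X,d)$ arrive in a stream that is fixed in advance. Repetitions are allowed, and nonzero distances between stream points lie in $[1,\Delta]$. The window $W$ consists of the last $w$ arrivals. Write
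$$\mathrm{cost}(W,C)=\sum_{x\in W}d(x,C)^p,\qquad \mathrm{OPT}=\min_{C\subseteq X,\ |C|\le k}\mathrm{cost}(W,C).$$
A weighted set $Q$ is an *$\varepsilon$-coreset* if $\mathrm{cost}(Q,C)=(1\pm\varepsilon)\,\mathrm{cost}(W,C)$ whenever $|C|\le k$.

A word holds a point, a distance, a timestamp or a counter. We assume $k\le w$ and $w\ge 4$, and put
$$L=\log_2(w\Delta),\qquad q=\max\{2,p\}.$$
We write $A\lesssim B$ for $A=O(B)$. Constants may depend on $p$.

### Previous results

The following bounds are for $\Delta\le\mathrm{poly}(w)$ and constant failure probability.

- Braverman, Lang, Levin and Monemizadeh [1] gave an $O(1)$-approximation in space $O(k^3\log^6w)$.
- Borassi, Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam [2] reduced the space to $O(k\log^4w\log\log w)$. Their update time is $O(T(k\log w,k)\log^3w\log\log w)$, where $T(n,k)$ is the time to cluster $n$ points offline.
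- Epasto, Mahdian, Mirrokni and Zhong [3] gave a Euclidean $(1+\varepsilon)$-approximation with a polylogarithmic overhead, and an $\Omega(k)$ space lower bound.
- Woodruff, Zhong and Zhou [4] maintain $\varepsilon$-coresets with $k\varepsilon^{-q-2}\,\mathrm{polylog}$ points. They run a subroutine at accuracy $\varepsilon/\log w$, which alone costs a factor $\log^{q+2}w\ge\log^4w$. They also prove an $\Omega(k\varepsilon^{-2}\log n)$ lower bound for online coresets of $n$ points. That bound does not cover algorithms that only output centers.

To our knowledge these are the best previous bounds. The recent optimal results for insertion-only streams [5] and for sliding-window k-center [6] concern different problems.

### New results

Each guarantee holds at any fixed query time. All space bounds are worst-case.

**Theorem 1 (optimal number of points).** In any metric, there is an algorithm that stores $O(kL)$ points and, with probability at least $0.9$, returns at most $k$ points of $W$ of cost $O(\mathrm{OPT})$. It makes $O(kL)$ amortized distance evaluations per arrival. Its counters and timestamps occupy $O(kL\log^2w)$ words.

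**Theorem 2 (total space and time).** In any metric, there is an algorithm that uses $O(kL\log(kL/\gamma))$ words in total and the same amortized update time. With probability at least $1-\gamma$ it returns at most $k$ points of $W$ of cost $O(\mathrm{OPT})$.

**Theorem 3 (coresets).** For $0<\varepsilon\le1/2$, there is an algorithm that uses $O(bkL)$ words and amortized update time and returns an $\varepsilon$-coreset $Q\subseteq W$ with probability at least $1-\gamma$. Here

- $b=O\big(\varepsilon^{-q}\log\frac{|X|kL}{\varepsilon\gamma}\big)$ if $X$ is finite;
- $b=O\big(\varepsilon^{-q-2}\log\frac1\varepsilon\,\log\frac{kL}{\varepsilon\gamma}\big)$ if $X$ is a Euclidean space of any dimension.

**Theorem 4 (lower bound).** Let $k\ge2$, $w\ge4k$, $\Delta\ge2$ and $\Lambda=\min\{w,\,k\log(w\Delta/k)\}$. Suppose an algorithm returns an $\alpha$-approximate center set with probability at least $2/3$ at each time, where $\alpha$ is constant.

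1. If it can output only points that it stores, it must store $\Omega(\Lambda)$ points.
2. Without that restriction it needs $\Omega(\Lambda L)$ bits, on a known metric with $\mathrm{poly}(w\Delta)$ points.

Thus for $2\le k\le w^{0.99}$ the optimal number of stored points is $\Theta(\min\{w,kL\})$. Theorem 2 improves both the space and the update time of [2]. When all words are counted, a gap of $O(\log(kL))$ remains between Theorems 2 and 4. Queries take polynomial time. We do not optimize approximation constants.

## 2. Tools

**Summaries.** Call a weighted set $Q$ a *summary* if, for all $|C|\le k$,
$$\mathrm{cost}(Q,C)\lesssim\mathrm{cost}(W,C)\lesssim\mathrm{cost}(Q,C)+\mathrm{OPT}.$$
An offline constant-factor algorithm, such as [7], run on a summary gives an $O(1)$-approximation for $W$. Restricting its centers to $Q$ loses at most a factor $2^p$.

**Priorities.** Let $H=\lceil\log_2(100w)\rceil$. Each arrival $x$ draws an independent priority $u_x\in\{1,\frac12,\dots,2^{-H}\}$ with $\Pr[u_x\le2^{-h}]=2^{-h}$. Thus
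$$\Pr[u_x\le s]\le s\ \text{ for all }s\ge0,\qquad \Pr[u_x\le s]\ge s/2\ \text{ for }1/w\le s\le1.\tag{1}$$
We use standard Chernoff bounds, including $\Pr[S\ge m]\le(e\,\mathbb ES/m)^m$ for a sum $S$ of independent indicators.

The next lemma lets us pay once for all distance scales.

**Lemma 5.** Let $Z$ be a finite metric space and fix constants $0<a\le A$. Let $r$ range over a geometric progression with constant ratio $\tau>1$. For each $r$, let $Y_r\subseteq Z$ have pairwise distances at least $ar$. Suppose every $y\in Y_r$ has a partner $y'\in Z$ with $ar\le d(y,y')\le Ar$. Then $\sum_r|Y_r|=O(|Z|)$.

*Proof.* View a minimum spanning tree of $Z$ as a union of segments. The tree path from $y\in Y_r$ to its partner has length at least $ar$ and uses only edges of length at most $Ar$. Take the initial piece of this path of length $ar/2$. Tree distances dominate $d$, so the pieces for different $y\in Y_r$ have disjoint interiors. Hence
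$$|Y_r|\le\frac2{ar}\sum_{e:\,|e|\le Ar}|e|.$$
When we sum over $r$, each edge contributes at most $\frac{2A}{a}\cdot\frac{\tau}{\tau-1}$. ∎

## 3. The priority sketch

The sketch has an integer parameter $b\ge1$. We assume $b\le w$, since otherwise we can afford to store $W$. Define
$$f_j=\frac{2^j}{8^pb},\qquad R_j(x)=(f_ju_x)^{1/p}\qquad(0\le j\le J).$$
Here $J=O(L)$ is the least integer with $f_J2^{-H}\ge(20\Delta)^p$.

**Test $j$ on a set $Y$.** Scan $Y$ in nondecreasing order of priority. Mark $y$ if fewer than $b$ previously marked points lie within distance $R_j(y)/10$ of it. The test passes if at most $3bk$ points are marked. Test $J$ always passes.

**Updates.** Store each arrival with its time and priority, and drop points when they expire. Let $N=\Theta(bkL)$ be the bound of Lemma 6 below. Whenever $2N$ points are stored, run the following *cleanup*.

1. Split the stored points, newest first, into chunks $Y_1,Y_2,\dots$ of $bk$ points. The last chunk may be smaller.
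2. Set $\ell_1=0$. Let $\ell_{i+1}$ be the least $j\ge\ell_i$ for which $Y_1\cup\dots\cup Y_i$ passes test $j$. Give each $x\in Y_i$ the *level* $\ell(x)=\ell_i$.
3. Scan from newest to oldest. *Delete* $x$ if at least $b$ newer surviving points $y$ satisfy $u_y\le u_x$ and $d(x,y)\le R_{\ell(x)}(x)$.

Levels are recomputed at every cleanup. For each $j$ we also record the latest arrival time of a point ever deleted with level $j$.

**Lemma 6.** For every choice of priorities, $O(bkL)$ points survive a cleanup.

*Proof.* **A small cover at each level.** Fix $j$, and let $i$ be the last index with $\ell_i\le j$. The set $Y_1\cup\dots\cup Y_{i-1}$ passed test $\ell_i$. Call the points marked in that test, and the points of $Y_i$, *exceptional*. There are at most $4bk$ of them.

Every other point $y$ of level at most $j$ has $b$ marked points in the ball $B(y,R_j(y)/10)$. Scan these balls by increasing radius and select a maximal disjoint family. The set $Z_j$ of their centers satisfies
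$$|Z_j|\le3k,\qquad d(y,Z_j)\le R_j(y)/5\ \text{ for all such }y.\tag{2}$$
From now on ignore the $O(bkL)$ points that are exceptional for some $j$.

**Counting the other survivors.** By step 3, we can greedily color them with $b$ colors so that $x$ differs in color from every newer survivor of equal priority within distance $R_{\ell(x)}(x)$. Fix one color and put $r_{j,h}=(f_j2^{-h})^{1/p}$.

For $x$ of priority $2^{-h}$, let $D(x)$ be the distance to the nearest newer point of the same color and priority, or $\infty$ if there is none. Then $D(x)>r_{\ell(x),h}$. Put $x$ in the class $A_{j,h}$, where $j\le J$ is largest with $D(x)>r_{j,h}$.

Write $r=r_{j,h}$. The points of $A_{j,h}$ have level at most $j$ and pairwise distances above $r$. By (2), their nearest points in $Z_j$ have pairwise distances above $3r/5$. In particular $|A_{J,h}|\le3k$.

If $j<J$, each $x\in A_{j,h}$ has a newer point of the same priority at distance in $(r,2r]$, and that point also has level at most $j$. The images of these two points in $Z_j$ are at distance in $[3r/5,12r/5]$. Lemma 5, with $j$ fixed and $h$ varying, gives $\sum_h|A_{j,h}|=O(k)$.

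Each color therefore has $O(kJ+kH)=O(kL)$ points. ∎

**Time.** Each test in a cleanup either finishes a chunk or raises the level, so there are $O(L)$ tests. A test takes time $O(Nbk)$ if we abort it on failure. A cleanup thus takes time $O(N^2)$, and the amortized update time is $O(N)$.

Now fix the query time. Let $j^*$ be the least $j\ge0$ with $f_j\ge100\cdot20^p\,\mathrm{OPT}/(bk)$. Since $\mathrm{OPT}\le w\Delta^p$, we have $j^*\le J$. Also
$$bkf_j\lesssim\mathrm{OPT}\qquad\text{for }1\le j\le j^*.\tag{3}$$

**Lemma 7.** With probability at least $1-100^{-b}$, every deleted point of $W$ was deleted with level at most $j^*$.

*Proof.* Let $C^*$ be optimal. Call $x\in W$ an outlier if $d(x,C^*)>R_{j^*}(x)/20$. By (1), the expected number of outliers is at most $bk/100$. So there are at most $2bk$, except with probability $(e/200)^{2bk}\le100^{-b}$.

Run test $j^*$ on any subset of $W$. When a non-outlier $y$ is scanned, all earlier non-outliers of its optimal cluster are within $R_{j^*}(y)/10$. So at most $b$ non-outliers per cluster are marked, and the test passes.

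In any past cleanup, the chunks preceding the chunk of a point of $W$ consist of points of $W$. That point's level was therefore at most $j^*$. ∎

The proof of the next lemma is similar to the random-label argument for facility location in [8].

**Lemma 8.** For $b=1$, with probability at least $0.97$ the stored set $M\subseteq W$ satisfies $\mathrm{cost}(W,M)\lesssim\mathrm{OPT}$.

*Proof.* Put $f=f_{j^*}$ and $R=R_{j^*}$. Say that $z$ *beats* $y$ if $u_z<u_y$, or if $u_z=u_y$ and $z$ is newer. On the event of Lemma 7, a point $y\in W$ that is unbeaten in $W\cap B(y,R(y))$ is stored.

We analyze priorities that are not truncated at $2^{-H}$. They can be coupled to agree with the real ones on $W$ with probability at least $0.99$.

Consider an optimal cluster with $n$ points, center $c$ and average cost $\bar a$. At least $n/2$ of its points lie within $(2\bar a)^{1/p}$ of $c$. Let $y_0$ be the best of them, so $\mathbb E R(y_0)^p\lesssim f/n$. Move from $y_i$ to the best point $y_{i+1}$ of $W\cap B(y_i,R(y_i))$, and stop when this is $y_i$ itself.

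Reveal priorities only when they are examined. The point $y_i$ beats all other revealed points, so the walk continues only if an unrevealed point beats it. Given that, the first such point in arrival order has priority at most $u_{y_i}/2$ with probability at least $1/2$.

Let $s_i=R(y_i)$, with $s_i=0$ after the walk ends. We have shown $\mathbb Es_{i+1}^p\le\frac34\mathbb Es_i^p$. By Minkowski's inequality, the length of the walk has $p$-th moment $O(f/n)$.

The endpoints of the $k$ walks thus serve $W$ at expected cost $O(\mathrm{OPT}+kf)$. If $j^*\ge1$, this is $O(\mathrm{OPT})$ by (3). If $j^*=0$, every step has length below $1$, hence length $0$, and the term $kf$ is absent. Apply Markov's inequality with failure probability $0.01$. ∎

## 4. Proof of Theorem 1

It suffices to maintain a summary with $O(kL)$ points and failure probability at most $0.07$. Indeed, compute centers $C$ from the summary and move each to its nearest point in the set $M$ of Lemma 8. Every $x\in W$ then has a center within $2d(x,C)+d(x,M)$.

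As in [2], we keep two blocks of the stream for each guess of the cost. Within a block we use Meyerson-style sampling [9] in which new facilities replace old ones, an idea of Fotakis [10].

### The algorithm

In this section the levels are $f=2^j8^{-p}$ for $j=0,1,\dots$, up to the first value that is at least $w\Delta^p/k$. At level $f$, let $r(x)$ be $(fu_x)^{1/p}$ rounded up to an integer power of two. Put $K=\lceil41\cdot2^pk\rceil$.

Each level has a current block with a set $F$ of facilities. Each facility owns an implicit group of points. An arrival $x$ is processed as follows.

1. If some $y\in F$ has $r(y)\le r(x)$ and $d(x,y)\le r(x)$, then $y$ *absorbs* $x$. Otherwise $x$ joins $F$ and absorbs every $y\in F$ with $r(y)>r(x)$ and $d(x,y)\le r(y)$. These facilities leave $F$, and $x$ inherits their groups.
2. Add $x$ to the group of the $y\in F$ that minimizes $d(x,y)+2r(y)$.
3. If $|F|=K$, close the block and start an empty one.

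Each level retains its current block and its last closed block. In total this stores $O(kL)$ points and uses $O(kL)$ distance evaluations per arrival.

**Counters.** For each facility and each time $s$ in the window, we estimate within a constant factor how many members of its group arrived at or after $s$.

Members added directly are counted by an exponential histogram [11], which answers these queries within a factor $2$ in $O(\log w)$ words. Inheritance happens only when a facility is created. At that moment we sum the estimates of the absorbed facilities, as step functions of $s$, and round nonzero values down to powers of $1+1/H$. The result has $O(\log^2w)$ steps.

Radii take at most $H+1$ values and strictly decrease along inheritances. So each contribution is rounded at most $H$ times, losing at most a factor $e$.

**Query.** Take the smallest level whose two retained blocks cover $W$. Output their facilities, each weighted by its estimated number of members in $W$.

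### Analysis

Step 1 maintains, for distinct $y,z\in F$,
$$d(y,z)>\max\{r(y),r(z)\}.\tag{4}$$
Following absorptions from any point $z$ of the block leads to a current facility $z'$ with $r(z')\le r(z)$ and $d(z,z')\le3r(z)$. This holds because the radius at least halves whenever a facility is absorbed. If $z$ was once a facility, then $d(z,z')\le2r(z)$.

Let $\mu(x)$ be the current owner of $x$ and let $D(x)=d(x,\mu(x))$. Two facts follow.

**(A)** If $z$ is in the block of $x$ and arrived no later than $x$, then $D(x)\le d(x,z)+5r(z)$.

Indeed, the facility $y$ chosen in step 2 satisfies $D(x)\le d(x,y)+2r(y)\le d(x,z')+2r(z')$, with $z'$ taken at that time.

**(B)** If $y\in F$, no point $z$ of the block has both $r(z)\le r(y)/4$ and $d(y,z)\le r(y)/4$.

Otherwise $z'\ne y$ and $d(y,z')\le r(y)$, contradicting (4).

**Lemma 9.** Fix the state of a block, with facilities $F_0$, and a sequence $V\subseteq W$ with fresh priorities. Insert a prefix of $V$, whose length may depend on the priorities. Then
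$$\sum_{x\text{ inserted}}D(x)^p\le100^p\,\mathrm{OPT}+\Xi,$$
where $\Xi\ge0$ and $\mathbb E\,\Xi\lesssim kf+\sqrt{kf\cdot\mathrm{OPT}}$.

*Proof.* Let $Z=C^*\cup F_0$ for an optimal $C^*$, so $|Z|=O(k)$. Let $c(x)$ be a nearest point of $Z$ to $x$, and put $\delta(x)=d(x,c(x))$ and $\eta=(f/w)^{1/p}$.

In a fixed subsequence of $V$, let $G$ count the points before the first $z$ with $r(z)\le\sigma$, or all points if there is no such $z$. For $\sigma\ge2\eta$,
$$\mathbb EG\lesssim f/\sigma^p,\qquad\mathbb EG^2\lesssim(f/\sigma^p)^2.\tag{5}$$
This follows from (1) by comparison with a geometric variable; note that $G=0$ if $(\sigma/2)^p\ge f$.

For $y\in V$ let $T_y=\{x\in V:d(x,c(y))\le\delta(y)/10\}$. We divide the inserted points $x$ into three types, writing $y=\mu(x)$ and $D=D(x)$.

*Type 1: $D\le100\max\{\delta(x),\eta\}$.* These points contribute at most $100^p(\mathrm{OPT}+f)$.

*Type 2: not type 1, $\delta(y)>0$ and $x\in T_y$.* Here $y\in V\setminus T_y$ and $0.9\delta(y)\le D\le1.1\delta(y)$, so $\delta(y)>90\eta$. Put $\sigma_y=\max\{\delta(y),r(y)\}/40$.

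We claim that no $z\in T_y$ with $r(z)\le\sigma_y$ arrives at or before $x$.

- If $r(y)<5\delta(y)$, such a $z$ would give $D\le(\frac15+\frac58)\delta(y)<0.9\delta(y)$ by (A).
- If $r(y)\ge5\delta(y)$, such a $z$ would contradict (B).

For every $y\in V$ with $\delta(y)>90\eta$, let $G_y$ count the points of $T_y$ before the first such $z$, and put $\Gamma_y=G_y(1.1\delta(y))^p$. The type 2 points owned by $y$ contribute at most $\Gamma_y$. Condition on $r(y)$, then apply (5) and (1):
$$\mathbb E\Gamma_y^2\lesssim f^2\,\mathbb E\min\Big\{1,\frac{\delta(y)}{r(y)}\Big\}^{2p}\le f^2\Big(\frac{\delta(y)^p}f+\sum_{2^i>\delta(y)}\frac{\delta(y)^{2p}}{2^{2ip}}\cdot\frac{2^{ip}}f\Big)\lesssim f\,\delta(y)^p.$$
There are at most $K$ final facilities. By Cauchy–Schwarz, type 2 contributes at most $(K\sum_y\Gamma_y^2)^{1/2}$. This has expectation $O(\sqrt{kf\cdot\mathrm{OPT}})$.

*Type 3: all other points.* Now $\delta(y)\le10\,d(x,c(y))$, so $D\le11\,d(x,c(y))$. Also $\delta(y)\le D+\delta(x)$ and $\delta(x)<D/100$. The triangle inequality gives
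$$D/13\le d(c(x),c(y))\le3D.$$

For each power of two $s$, let $Z_s$ be the set of points of $Z$ that have a partner in $Z$ at distance in $[s/13,6s]$. Let $Y_s$ be a maximal $(s/13)$-separated subset of $Z_s$. These sets do not depend on the priorities in $V$, and $\sum_s|Y_s|=O(k)$ by Lemma 5.

Choose $s$ with $s\le D<2s$. Then $s>50\eta$ and $c(x)\in Z_s$. So $x$ lies within $s/13+s/50<s/10$ of some $a\in Y_s$. By (A), $x$ precedes the first $z\in V\cap B(a,s/10)$ with $r(z)\le s/8$.

By (5), each pair $(s,a)$ contributes $O(f)$ in expectation. Type 3 therefore contributes $O(kf)$ in expectation. ∎

Let $j_0$ be the least level with $f\ge\mathrm{OPT}/k$. At this level, the expected number of $x\in W$ with $r(x)<2d(x,C^*)$ is at most $2^pk$. With probability at least $0.975$ there are fewer than $40\cdot2^pk$ of them.

By (4), each optimal cluster has at most one other point in $F$ at any time. On this event no block that starts inside $W$ closes. So level $j_0$ covers $W$, and the query uses a level at most $j_0$.

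At level $0$, (A) gives $D(x)\le5/8$, so $D(x)=0$. At each level $1,\dots,j_0$, apply Lemma 9 to the first two blocks that meet $W$, each time conditioning on the history before the block's first point in $W$. The bounds on $\mathbb E\,\Xi$ form geometric series with total $O(\mathrm{OPT})$.

By Markov's inequality, except with a further probability $0.04$, the chosen level has $\sum_{x\in W}D(x)^p\lesssim\mathrm{OPT}$. The weights are correct up to a constant factor, so the triangle inequality shows that the output is a summary. This proves Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

We return to the notation of Section 3 and assume that $b$ exceeds a sufficiently large constant. Run two independent priority sketches, with radii $R^1_j$ and $R^2_j$. The first sets the sampling probabilities and the second supplies the sample. Section 3 gives the space and time bounds.

**Query.** Let $b'=\lceil b/(4\cdot16^p)\rceil$. For a level $j$, let $\hat\rho_j(x)$ be the $b'$-th smallest value of $\max\{d(x,y),R_j^1(y)\}$ over the points $y$ stored in the first sketch. If there are fewer than $b'$ such points, it is $\infty$. Define the *ideal sample*
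$$Q_j=\{x\in W:R^2_j(x)\le\hat\rho_j(x)/48\}.$$
Given the first sketch, points belong to $Q_j$ independently, with computable probabilities $\pi_x$. Give $x$ the weight $1/\pi_x$.

Let $\hat\jmath$ be the largest level with which either sketch has deleted a point of $W$, or $0$ if there is none. The recorded arrival times determine $\hat\jmath$. Output the points of $Q_{\hat\jmath}$ that the second sketch stores.

### 5.1 A reference clustering

Fix $j\le j^*$ and write $f=f_j$. For the analysis only, we use radii in the style of Mettu and Plaxton [12] and Bădoiu et al. [13]:
$$\rho(x)=\min\{r:r^p\,|W\cap B(x,r)|\ge bf\}.$$
The definition gives $|\rho(x)-\rho(y)|\le d(x,y)$ and $bf/w\le\rho(x)^p\le bf$. It also gives
$$|W\cap B(x,r)|\le bf/\rho(x)^p\qquad\text{for }r<\rho(x).\tag{6}$$
If $x$ lies in an optimal cluster with center $c^*$, size $n$ and average cost $\bar a$, then
$$\rho(x)\le d(x,c^*)+(2\bar a)^{1/p}+(2bf/n)^{1/p}.$$
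Hence $\sum_x\rho(x)^p\lesssim\mathrm{OPT}+bkf$.

Scan $W$ by increasing $\rho$. Make $x$ a center unless an earlier center lies within $4\rho(x)$. Distinct centers satisfy $d(c,c')>4\max\{\rho(c),\rho(c')\}$, so the *cores* $W\cap B(c,\rho(c))$ are disjoint.

Every $x$ in the core of $c$ has $\rho(x)\ge\rho(c)/2$. Otherwise the scan of $x$ would supply a different center within $3\rho(c)$ of $c$.

Assign each core to its center, and every other point to a center that blocked it. Let $c(x)$ be the center of $x$, let $a_x=d(x,c(x))$, and let $n_c$ be the size of the cluster of $c$. Then
$$a_x\le4\rho(x),\qquad\rho(c(x))\le2\rho(x),\qquad n_c\ge bf/\rho(c)^p.\tag{7}$$
If $j=0$, then $a_x\le1/2$, so $a_x=0$. Together with (3), this gives in all cases
$$\sum_{x\in W}a_x^p\lesssim\mathrm{OPT}.\tag{8}$$

### 5.2 The ideal sample is stored

In either sketch, call $x\in W$ *needed* if $R_j(x)\le\rho(x)/8$. Let $\nu_j$ be the expected number of needed points. Call $j$ *light* if $\nu_j\le8N$.

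Put $\theta=16^{-p}/200$. Let $\mathcal E_j$ be the event that every $x\in W$ satisfies both of the following:

- $\hat\rho_j(x)\ge\theta\rho(x)$;
- $\hat\rho_j(x)\le6\rho(x)$ or $\rho(x)>8f^{1/p}$.

This event depends only on the first sketch. On $\mathcal E_j$, every point of $Q_j$ is needed in the second sketch.

**Lemma 10.** Except with probability $O(LN)e^{-\Omega(b)}$, we have $\hat\jmath\le j^*$, the level $\hat\jmath$ is light, $\mathcal E_{\hat\jmath}$ holds, and all of $Q_{\hat\jmath}$ is stored.

*Proof.* Lemma 7 gives $\hat\jmath\le j^*$. We analyze each fixed $j\le j^*$ and take a union bound.

For $\eta<1$, let $S_\eta(x)$ count the points $y\ne x$ of $W$ with $\max\{d(x,y),R_j(y)\}\le\eta\rho(x)$. It is independent of $u_x$, and (1) and (6) give $\mathbb ES_\eta(x)\le\eta b$.

Call $x$ *crowded* if $S_{1/8}(x)\ge b$ or $S_{4\theta}(x)\ge b'-1$. By Chernoff bounds this has probability $e^{-\Omega(b)}$. So the expected number of needed, crowded points is at most $\nu_je^{-\Omega(b)}$. A needed, uncrowded point cannot be deleted with a level at most $j$.

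Suppose $j$ is not light. By Chernoff's and Markov's inequalities, except with probability $e^{-\Omega(b)}$ the first sketch has at least $\nu_j/4>2N$ needed, uncrowded points. They cannot all be stored, so $\hat\jmath\ne j$.

Suppose $j$ is light. Call a center $c$ *dense* if $\rho(c)\le16f^{1/p}$. By (1), the core of a dense center contains in expectation at least $b/(2\cdot16^p)$ points with $R_j^1\le\rho(c)/16$. All such points are needed. A center that is not dense is always needed. Each core thus contributes at least $1$ to $\nu_j$, so there are at most $8N$ centers.

Except with probability $O(N)e^{-\Omega(b)}$, both of the following hold:

- no needed point is crowded in either sketch;
- each dense core contains $b'$ points with $R_j^1\le\rho(c)/16$.

Assume these events and $\hat\jmath=j$. Then all needed points are stored, and it remains to verify $\mathcal E_j$.

If $c(x)$ is dense, the $b'$ points in its core and (7) give $\hat\rho_j(x)\le6\rho(x)$. Otherwise (7) gives $\rho(x)>8f^{1/p}$.

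Finally, suppose $\hat\rho_j(x)<\theta\rho(x)$, and let $y$ be one of the $b'$ points witnessing this. Then $\rho(y)\ge\rho(x)/2$, so $y$ is needed. The other witnesses show that $S_{4\theta}(y)\ge b'-1$. So $y$ is crowded, a contradiction. ∎

It remains to analyze $Q=Q_j$ for each fixed light $j\le j^*$, conditioned on a first sketch that satisfies $\mathcal E_j$. The union bound over $j$ costs a factor $O(L)$. By (1) and (7), we have $\sum_x\pi_x\le8N$, and each $x$ satisfies
$$\pi_x=1\qquad\text{or}\qquad\pi_x\gtrsim\rho(x)^p/f\gtrsim\max\{a_x^p/f,\ b/n_{c(x)}\}.\tag{9}$$

### 5.3 Proof of Theorem 2

Call $Q$ *regular* if:

1. the sample weight in each cluster is $(1\pm\varepsilon)n_c$;
2. $\sum_{x\in Q}a_x^p/\pi_x\le\kappa\,\mathrm{OPT}$, for a sufficiently large constant $\kappa$;
3. $|Q|\le32N$.

By (9), the nonconstant terms in item 1 are $O(n_c/b)$. By (9) and (3), those in item 2 are $O(\mathrm{OPT}/(bk))$. There are at most $8N$ clusters. Chernoff bounds and (8) show that $Q$ is regular except with probability $O(N)e^{-\Omega(\varepsilon^2b)}$.

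For $|C|\le k$, write $G(C)=\mathrm{cost}(W,C)$, $Q(C)=\mathrm{cost}(Q,C)$ and $D_x=d(c(x),C)$. The quantity $D_x$ is constant on each cluster, and $|d(x,C)-D_x|\le a_x$. So for regular $Q$,
$$\sum_{x\in W}(D_x+a_x)^p+\sum_{x\in Q}\frac{(D_x+a_x)^p}{\pi_x}\lesssim G(C),\qquad G(C)\lesssim Q(C)+\mathrm{OPT}.\tag{10}$$
Hence a regular $Q$ is a summary. Taking $\varepsilon=1/2$ and $b=\Theta(\log(kL/\gamma))$ proves Theorem 2. ∎

### 5.4 Proof of Theorem 3

Splitting a point's cost into its center's cost and a correction is standard in coreset analysis [14, 15]. So is the use of terminal embeddings [16]. We combine these with the classical ghost-sample argument.

Let $e_x=d(x,C)^p-D_x^p$, so $|e_x|\le p\,a_x(D_x+a_x)^{p-1}$. Put
$$T_C=\{x:a_x>\varepsilon D_x\},\qquad E_Q(C)=\sum_{x\in Q\cap T_C}e_x/\pi_x.$$
Outside $T_C$ we have $|e_x|\le p\varepsilon(D_x+a_x)^p$. So for regular $Q$, item 1 and (10) give
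$$Q(C)-G(C)=E_Q(C)-\mathbb E\,E_Q(C)\pm O(\varepsilon)G(C).\tag{11}$$

Inside $T_C$ we have $1\le(D_x+a_x)/a_x\le2/\varepsilon$, and hence $e_x^2\lesssim\varepsilon^{2-q}a_x^p(D_x+a_x)^p$. Put $\lambda=\varepsilon^{2-q}/(bk)$. By (9) and (3), every $x\in T_C$ with $\pi_x<1$ satisfies
$$e_x^2/\pi_x\lesssim\lambda\,G(C)\,(D_x+a_x)^p.\tag{12}$$
In particular, $\mathrm{Var}\,E_Q(C)\lesssim\lambda G(C)^2$.

**Symmetrization.** Let $Q'$ be an independent copy of $Q$. For each fixed $C$ and the stated values of $b$, Chebyshev's inequality and (11) show that, with probability at least $1/2$, $Q'$ is regular and $|Q'(C)-G(C)|\lesssim\varepsilon G(C)$. Apply this to a set $C$ on which $Q$ fails. Up to a factor $2$, it then suffices to bound the probability of the event
$$Q,Q'\text{ are regular, and }|Q(C)-Q'(C)|>\kappa'\varepsilon G(C)\text{ for some }C,\tag{13}$$
where $\kappa'$ is a sufficiently large constant.

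Condition on $Y=Q\cup Q'$ and on $Q\cap Q'$. We may assume that some compatible outcome has both samples regular. Each point in exactly one sample has $\pi_x<1$, and it lies in $Q$ or $Q'$ according to an independent fair coin.

So $E_Q(C)-E_{Q'}(C)$ is a sum with independent random signs. By (12) and (10), its squared coefficients sum to $O(\lambda G(C)^2)$. Hoeffding's inequality and (11) give the following for each fixed $C$: except with probability
$$2\exp(-\Omega(\varepsilon^qbk)),\tag{14}$$
regularity of both samples implies $|Q(C)-Q'(C)|\lesssim\varepsilon G(C)$.

**Finite metrics.** Take a union bound over the at most $|X|^k$ center sets.

**Euclidean spaces.** If $j=0$, or if all centers of $C$ are farther than $2\Delta/\varepsilon$ from $Y$, then $T_C=\emptyset$ and (11) suffices. Otherwise $\mathrm{OPT}>0$. Then two distinct locations share an optimal center, so $\mathrm{OPT}\ge2^{-p}$.

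We use the theorem of Narayanan and Nelson [17]. It gives a map $\phi:X\to\mathbb R^m$, with $m=O(\varepsilon^{-2}\log(|Y|+1))$, such that
$$d(y,c)\le\|\phi(y)-\phi(c)\|\le(1+\varepsilon)\,d(y,c)\qquad\text{for all }y\in Y,\ c\in X.$$
Round $C$ to a set $C'$ as follows.

- Discard centers farther than $3\Delta/\varepsilon$ from $Y$. They serve no point of $Y$.
- Move centers within $\varepsilon/w$ of $Y$ to their nearest point of $Y$.
- Classify every other possible center $c$ by three data: its nearest $y\in Y$; the power of two $r$ with $r\le d(c,Y)<2r$; and the cell containing $\phi(c)$ in a fixed partition of $B(\phi(y),4r)$ into $(O(1)/\varepsilon)^m$ cells of diameter at most $\varepsilon r$. Replace $c$ by a fixed member of its class.

Since $|Y|\le64N$ and $L\lesssim N$, the logarithm of the number of possible rounded centers is $O(\varepsilon^{-2}\log(1/\varepsilon)\log N)$. For the stated $b$, (14) therefore allows a union bound over all $C'$.

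Every $y\in Y$ satisfies $|d(y,C')-d(y,C)|\le2\varepsilon\,d(y,C)+\varepsilon/w$. A regular sample has total weight at most $2w$. Minkowski's inequality, (10) and $G(C)\ge2^{-p}$ now give $|Q(C')-Q(C)|\lesssim\varepsilon G(C)$, and likewise for $Q'$. Moreover $G(C')\lesssim Q(C')+\mathrm{OPT}\lesssim G(C)$. So the bound for $C'$ transfers to $C$.

In both settings, the stated $b$ makes the probability of (13) at most a small constant times $\gamma/L$. The same holds for the probability that $Q$ is not regular. Lemma 10 and a constant rescaling of $\varepsilon$ complete the proof. ∎

## 6. Proof of Theorem 4

We stack instances of geometrically varying importance, as [4] does for online coresets. Let
$$B=\lceil2\alpha\rceil+1,\qquad a=\Big\lfloor\min\Big\{\log_B\frac\Delta2,\ \frac w{2k}\Big\}\Big\rfloor,\qquad a'=\Big\lfloor\log_B\frac w{4k}\Big\rfloor.$$
The metric is a weighted star with center $o$. A *group of type $(\ell,t)$* consists of $k-1$ new leaves at distance $\ell$ from $o$, each repeated $t$ times. Its *value* is $t\ell^p$.

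The stream begins with $m=a+a'+1$ groups, of types
$$(B^a,B^{a'}),\ \dots,\ (B^a,B),\ (B^a,1),\ (B^{a-1},1),\ \dots,\ (1,1),$$
and continues with copies of $o$. Nonzero distances lie in $[1,\Delta]$. The groups occupy at most $k(a+2B^{a'})\le w$ positions. They contain $n=m(k-1)=\Omega(\Lambda)$ distinct leaves.

Consider the window that starts at the first point of a group of value $v$. Values drop by a factor of at least $B$ from each group to the next. Choosing $o$ and this group's leaves as centers shows that $\mathrm{OPT}\le(k-1)v/(B-1)$.

Each leaf of this group that is not a center costs at least $v$. An $\alpha$-approximation therefore contains at least $(k-1)/2$ of these leaves.

All $m$ such windows end at time $w$ or later, and only copies of $o$ arrive after time $w$. In expectation, the $m$ answers together contain at least $n/3$ distinct leaves of the stream. An algorithm that outputs only stored points must hold all of them at time $w$. This proves part 1.

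For part 2, choose each of the $n$ leaves independently and uniformly from its own pool of $U=\lceil(w\Delta)^{24}\rceil$ leaves at the required distance. With probability at least $1/5$, the answers contain at least $n/6$ of the chosen leaves. Fix the algorithm's coins so that this remains true.

The memory state at time $w$ now determines a list of at most $mk\le2n$ output points. A fixed list contains at least $n/6$ chosen leaves with probability at most $2^{2n}U^{-n/6}$. If the memory has $S$ bits, then
$$2^{S+1}\cdot2^{2n}\,U^{-n/6}\ge1/5.$$
Hence $S\ge4nL-2n-4=\Omega(\Lambda L)$. ∎
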